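\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\DD{\mathcal D}
\newcommand\EE{\mathcal E}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\tr{tr}

\title{Exact Conditions for the CPT Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Motivation}

A relativistic field theory is expected to be invariant under CPT, the joint reversal of charge, spatial orientation and time. In this paper we determine exactly when that expectation is justified for Lagrangians with analytic interactions. Roughly, the fields must obey the spin-statistics connection, and it must be impossible to build an arrow of time out of them.

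The closest earlier result is the theorem of \citet{GT}, which gives a rigorous and general form to arguments of \citet{Bell} and \citet{Pauli55}. It applies to theories that are polynomial in fields with a linear target space, invariant under the whole connected Lorentz group, and subject to spin-statistics. Such a theory is CPT invariant if and only if it is Hermitian. Greaves and Thomas anticipate extensions to power series and to some non-linear targets. They leave open whether their conditions on the group are necessary.

How much of this is really needed? Parts of the answer are known. The symmetry comes from continuing a one-parameter group of boosts to imaginary rapidity, so it survives some breaking of Lorentz invariance \citep{CG,GTW}. \citet{Greaves} traces the theorem to the impossibility of representing a time orientation by a Lorentz-invariant tensor. \citet{CDNT} use step functions of time to violate CPT in non-local models. The idea that time reversal constrains statistics goes back to \citet{Schwinger}. None of these works gives necessary and sufficient conditions. Our results are as follows.

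(1) Polynomiality can be dropped. The theorem holds for analytic Lagrangians and field equations, with linear or non-linear target, on every connected domain where the Lorentz group acts \emph{non-properly}. There need be no invariant vacuum about which to expand. Among Denjoy--Carleman classes, the exact regularity required is quasi-analyticity.

(2) Invariance under a \emph{single} Lorentz transformation suffices, provided it has an eigenvalue off the unit circle. Every subgroup that fixes no non-zero causal vector contains such a transformation.

(3) The remaining conditions, on the domain, the subgroup and the statistics, are necessary. If one fails, then any Lagrangian can be deprived of all its time-reversing point symmetries by adding an invariant Hermitian term.

(4) For polynomial Lagrangians and linear symmetries we give an exact criterion for arbitrary volume-preserving groups, in any dimension. For semisimple groups it reduces to the reality conditions of Greaves and Thomas, and so shows that these are necessary.

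Like Greaves and Thomas, we study the invariance of Lagrangians and equations, leaving aside the construction of a quantum theory. We also follow them in allowing a `CPT transformation' to cover any proper time-reversing Lorentz transformation. Ours reverses time and one space coordinate, and is often called CRT. Given full Lorentz invariance in even dimension, it is equivalent to the version covering $x\mapsto-x$.

Section \ref{setting} sets up the framework, and section \ref{overview} states the main theorem. Section \ref{boosts} describes the geometry behind it. Sufficiency is proved in section \ref{suff} and necessity in section \ref{nec}. Section \ref{groups} treats other groups. Appendix \ref{background} lists the results we quote, and Appendix \ref{proofs} proves the lemmas.

\section{Analytic Field Theories and Their Symmetries}\label{setting}

\subsection{Fields}
Let $(M,\eta)$ be Minkowski space of dimension $d\geq3$, with $\eta$ positive on timelike vectors. Let $G=\Spin_0(1,d-1)$ be the double cover of the connected Lorentz group, and $\tau\in G$ the non-trivial element over the identity. The kinematics consists of three data.
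\begin{enumerate}
\item Finite-dimensional real representations $V_b$ and $V_f$ of $G$, for the commuting (bosonic) fields $\phi$ and the anticommuting (fermionic) fields $\psi$. No relation between spin and statistics is assumed.
\item A \emph{target} for $\phi$: a closed, connected, $G$-invariant real-analytic submanifold $N\subset V_b$.
\item A \emph{domain}: a non-empty, connected, $G$-invariant open set $\Omega\subset J^kN$, for some $k\geq0$. Here $J^kN\subset J^kV_b=\bigoplus_{j\leq k}S^jM^*\otimes V_b$ is the manifold of $k$-jets at the origin of maps $M\to N$.
\end{enumerate}
We suppose that $\dim N+\dim V_f>0$ and, shrinking $V_b$ if necessary, that $N$ spans $V_b$. Neither convention is used in sections \ref{boosts} and \ref{suff}. For $l\geq k$, let $\Omega_l$ be the preimage of $\Omega$ in $J^lN$; it is connected. We say that \emph{spin-statistics holds} if $\tau=1$ on $V_b$ and $\tau=-1$ on $V_f$.

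\subsection{Formulae}
A \emph{formula} of order at most $l$ is a real-analytic map
$$F\colon\Omega_l\longrightarrow\Lambda(J^lV_f)^*\otimes\C,$$
identified with its pull-backs to higher order. It is \emph{polynomial} if it is the restriction of a polynomial map on $J^lV_b$. The group acts by $(gF)(z)=g\cdot F(g^{-1}z)$.

Let $C$ be complex conjugation of formulae. Let $S$ reverse the order of products, so that $S=(-1)^{m(m-1)/2}$ in fermionic degree $m$. Hermitian conjugation is $\dagger=SC$.

Fix any subgroup $H\subset G$, not necessarily closed or connected.

\begin{definition}
An \emph{$H$-covariant theory} is an $H$-invariant complex affine space $\DD$ of formulae, each of which lies in some finite-dimensional $H$-invariant space of formulae. It is \emph{Hermitian} if $\DD^\dagger=\DD$.
\end{definition}

The finiteness condition says that the equations come in finite multiplets. It is automatic for polynomials. Taking $H=G$, $\Omega=N=V_b$ and polynomial formulae, with spin-statistics, we recover the invariant supercommutative formal field theories of Greaves and Thomas.\footnote{They do not identify $\partial_\mu\partial_\nu$ with $\partial_\nu\partial_\mu$. For a linear target, the proof of Theorem \ref{thm:suff}(1) is unchanged if $S^jM^*$ is replaced by $(M^*)^{\otimes j}$.}

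\subsection{Lagrangians}
A \emph{Lagrangian} is a formula $L$ containing only even fermionic degrees. We collect its Euler--Lagrange expressions into one formula
$$\EE(L)=\sum_A\xi^A\,\frac{\delta L}{\delta\Phi^A}.$$
Here $\Phi=(\phi,\psi)$, and the variations $\xi^A$ are new fields with the same statistics as the $\Phi^A$. Thus $\EE(L)$ is a formula for the \emph{doubled kinematics}: the target is $TN\subset V_b\oplus V_b$, the fermions take values in $V_f\oplus V_f$, and the domain is the preimage of $\Omega$ in $J^kTN$. The operator $\EE$ is independent of coordinates and preserves fermionic degree, so it commutes with $G$, $C$ and $S$.

Write $L\sim L'$ if $\EE(L)=\EE(L')$, as happens when they differ by a divergence. We call $L$ \emph{$H$-invariant} if $hL\sim L$ for all $h\in H$, and \emph{Hermitian} if $L^\dagger\sim L$.

\subsection{Symmetries}
A \emph{point transformation} $\theta$ acts on fields by
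$$(\phi,\psi)\longmapsto\bigl(\varphi(\phi),B(\phi)\psi\bigr)\circ r^{-1}.$$
Here $r$ is any Lorentz transformation, $\varphi$ is a diffeomorphism between open subsets of $N$, and $B$ is a smooth $\GL(V_f)$-valued function. Then $\theta$ acts on jets, and on formulae by substitution of $\theta^{-1}$. In quantum theory a transformation that reverses time acts anti-linearly, as $\theta C$.

\begin{definition}
A \emph{time-reversing symmetry} of $L$ is a map $\theta C$, with $r$ exchanging future and past, such that $\theta CL\sim L$ over some non-empty open subset of $\Omega$ on which both sides are defined.
\end{definition}

This generous definition strengthens our negative results. The symmetries we construct are linear in the fields, and they hold over all of $\Omega$ whenever $\theta\Omega=\Omega$.

\section{The Exact CPT Theorem: An Overview}\label{overview}

\begin{definition}
An \emph{arrow of time} for $H$ is a smooth $H$-equivariant map $u\colon\Omega_l\to M$, for some $l$, whose values are non-zero future-directed causal vectors.
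\end{definition}

An element of $G$ is \emph{loxodromic} if its action on $M$ has an eigenvalue off the unit circle. The action of $G$ on $\Omega$ is \emph{non-proper} if there are $z_n\in\Omega$, and $g_n\in G$ leaving every compact set, such that $z_n$ and $g_nz_n$ both converge in $\Omega$.

\begin{thm}[Exact CPT Theorem]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every Hermitian $H$-invariant Lagrangian has a time-reversing symmetry.
\item[(b)] Spin-statistics holds, and there is no arrow of time for $H$.
\item[(c)] Spin-statistics holds, $H$ contains a loxodromic element, and $G$ acts non-properly on $\Omega$.
\end{enumerate}
When they hold, a single CPT transformation preserves all Hermitian $H$-invariant Lagrangians and all Hermitian $H$-covariant theories, in the sense of Theorem \ref{thm:suff}.
\end{thm}

The proof also settles the polynomial case.

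\begin{cor}
Let $\Omega=N=V_b$. Every Hermitian $H$-invariant polynomial Lagrangian has a time-reversing symmetry if and only if spin-statistics holds and $H$ fixes no non-zero causal vector.
\end{cor}

In the following examples $H=G$ and spin-statistics holds.

\begin{example}
The action is non-proper if some point of $\Omega$ is fixed by a non-trivial boost. This covers the sine-Gordon, Born--Infeld and Einstein--Hilbert Lagrangians on their natural domains. It covers $\sigma$ models with any connected analytic target on which $G$ acts trivially, since such a target has a closed analytic embedding in a vector space \citep{Grauert}. It also covers a unit spacelike vector field. In contrast, a future unit timelike vector field is itself an arrow of time.
\end{example}

\begin{example}
Take $d-1$ scalar fields, and let $\Omega$ be the set of first jets with linearly independent gradients. The connected Lorentz group acts freely on $\Omega$. But if $e_\pm$ are independent null covectors and $e_2,\dots,e_{d-1}$ span their orthogonal complement, a boost carries
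$$(e_++se_-,e_2,\dots,e_{d-1})\quad\text{to}\quad(se_++e_-,e_2,\dots,e_{d-1}).$$
Letting $s\to0$ shows that the action is non-proper, so the CPT theorem holds.

Take instead $d+1$ scalar fields whose gradients span $M^*$. This domain is also connected and invariant under every Lorentz transformation. But the action is proper, so the CPT theorem fails.
\end{example}

\section{Boosts and Arrows of Time}\label{boosts}

A \emph{boost generator} is an element $X$ of the Lie algebra of $G$ such that $Xe_\pm=\pm e_\pm$ for two future null vectors $e_\pm$, and $X=0$ on their orthogonal complement. It is diagonalisable in every finite-dimensional representation. Its eigenvalues, or \emph{weights}, lie in $\Z$ where $\tau=1$, and in $\frac12+\Z$ where $\tau=-1$. For $s>0$ put $b_s=\exp((\log s)X)$, which acts as $s^w$ in weight $w$. When the weights are integers, this rule defines $b_s$ for $s<0$ too.

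Every loxodromic element can be written, for a suitable $X$, as
\begin{equation}\label{lox}
h=b_c\,\varrho,\qquad0<c<1,
\end{equation}
where $\varrho$ lies in the compact subgroup fixing $e_+$ and $e_-$ (see \ref{A:lorentz}). This subgroup commutes with every $b_s$.

There are two sources of arrows of time.

\begin{lemma}\label{lem:arrows}
If $H$ contains no loxodromic element, there is a constant arrow of time for $H$. If $G$ acts properly on $\Omega$, there is an analytic arrow of time $\Omega\to M$ for $G$.
\end{lemma}

When the action is non-proper, the relation `$z'=b_sz$' can be continued through infinite rapidity, $s=0$, to negative $s$, without leaving the real domain. This continuation takes the place of the complex Lorentz group in our argument. The construction is a local, real-analytic version of the degeneration of the graph of a multiplicative group action studied by \citet{Drinfeld}.

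\begin{lemma}\label{lem:bridge}
Suppose that $\tau=1$ on $V_b$ and that $G$ acts non-properly on $\Omega$. Let $X$ be any boost generator. There exist $\delta>0$ and, for each $l\geq k$, a non-empty analytic manifold $O_l$ with analytic maps
$$(-\delta,\delta)\times O_l\longrightarrow\Omega_l,\qquad(s,x)\mapsto\alpha_sx,\quad(s,x)\mapsto\beta_sx,$$
such that for every $s\neq0$, of either sign:
\begin{enumerate}
\item $\alpha_sx=b_s\beta_sx$ in $J^lV_b$;
\item $\alpha_sO_k$ and $\beta_sO_k$ are open in $\Omega$, and their preimages in $\Omega_l$ are $\alpha_sO_l$ and $\beta_sO_l$.
\end{enumerate}
\end{lemma}

A first consequence is that there is no third source of arrows.

\begin{lemma}\label{lem:noarrow}
Condition \textup{(c)} of Theorem \ref{thm:main} implies condition \textup{(b)}.
\end{lemma}

\section{Strong Reflection and CPT Invariance}\label{suff}

Throughout this section we assume (c), and fix $h\in H$ as in \eqref{lox}. Define
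$$\theta_X=e^{i\pi X}\ \text{ on $M$ and $V_b$},\qquad\theta_X=ie^{i\pi X}\ \text{ on $V_f$}.$$
By spin-statistics, $\theta_X$ is $\pm1$ on every weight space, so it is a real involution. It reverses the plane spanned by $e_\pm$, and it acts on $J^lV_b$ as $b_{-1}$. It is one of the transformations $\rho'(g)$ of Greaves and Thomas. In their terminology $\theta_XC$ is a quantum CPT transformation and $S\theta_X$ is a strong reflection.

The key fact is that strong reflection can be read off from the spectrum of $h$.

\begin{lemma}\label{lem:key}
There is a non-empty open $\theta_X$-invariant set $\Omega'\subset\Omega$ with the following property. Let $U\neq0$ be a finite-dimensional $h$-invariant space of formulae on which every eigenvalue of $h$ has modulus $c^\nu$. Then $2\nu\in\Z$, and
$$S\theta_XF=(-1)^{\lfloor\nu\rfloor}F\quad\text{over $\Omega'$, for all $F\in U$.}$$
\end{lemma}

\begin{thm}[Strong Reflection and CPT Invariance]\label{thm:suff}
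We have $\theta_XN=N$. Over some non-empty open $\theta_X$-invariant set $\Omega'\subset\Omega$, independent of the theory:
\begin{enumerate}
\item every $H$-covariant theory is invariant under $S\theta_X$, and it is invariant under $\theta_XC$ if and only if it is Hermitian;
\item every $H$-invariant Lagrangian satisfies $S\theta_XL\sim L$, and it satisfies $\theta_XCL\sim L$ if and only if it is Hermitian.
\end{enumerate}
If $\theta_X\Omega=\Omega$, in particular if $\Omega=J^kN$, we may take $\Omega'=\Omega$.
\end{thm}

\begin{proof}
The doubled domain is a vector bundle over $\Omega$. It is therefore connected, and its zero section shows that the action on it is non-proper. Apply Lemma \ref{lem:key} to the doubled kinematics, and let $\Omega'$ be the projection to $\Omega$ of the resulting set. The image of $\Omega'$ in $N$ is open and $\theta_X$-invariant. So the closed connected analytic submanifolds $N$ and $\theta_XN$ share an open subset, and they coincide. For formulae that are constant or linear in the new fields, the identity of the lemma holds over the whole of $\Omega'$.

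(1) Let $F\in\DD$, and let $U$ be the span of the $h^nF$, $n\in\Z$. Decompose $U$ into generalised eigenspaces of $h$. By the lemma, $S\theta_X$ acts on each of these by a sign, and the sign is $+1$ for the eigenvalue $1$. By the Chinese remainder theorem there is a polynomial $P$ with $P(1)=1$ and $S\theta_X=P(h)$ on $U$. So $S\theta_XF$ is an affine combination of the $h^nF$, and lies in $\DD$. As $S\theta_X$ is an involution, $S\theta_X\DD=\DD$. Now $\theta_XC=\dagger\circ S\theta_X$ gives $\theta_XC\DD=\DD^\dagger$ over $\Omega'$. Restriction to $\Omega'$ is injective, by analyticity, and the claim follows.

(2) The formula $\EE(L)$ is fixed by $h$. The lemma, with $\nu=0$, gives $\EE(S\theta_XL)=S\theta_X\EE(L)=\EE(L)$. Hence $\theta_XCL\sim L^\dagger$.

If $\theta_X\Omega=\Omega$, all these identities extend to $\Omega$ by analytic continuation.
\end{proof}

\begin{rem}
For $H=G$, composing with elements of $G$ gives invariance under all the strong reflections of Greaves and Thomas. So (1) contains their strong reflection theorem, from which their general PT/CPT theorem is immediate.
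\end{rem}

\section{When CPT Invariance Fails}\label{nec}

\begin{thm}[Converse]\label{thm:nec}
Suppose that spin-statistics fails, or that there is an analytic arrow of time $u\colon\Omega\to M$ for $H$. For each $l$ there is a Hermitian $H$-invariant Lagrangian $L_1$ such that $L_0+\kappa L_1$ has no time-reversing symmetry, for any Lagrangian $L_0$ of order at most $l$ and any real $\kappa\neq0$. If spin-statistics fails, or if $u$ is constant, then $L_1$ can be taken polynomial.
\end{thm}

We shall find a positive tensor whose sign any time reversal would change, and encode it in a Lagrangian in a way that survives integration by parts.

\subsection*{Positive tensors}
The first lemma is a form of the observation on charge and energy densities in \citet{Pauli40}. A covector is \emph{future timelike} if it is positive on all non-zero future causal vectors.

\begin{lemma}\label{lem:density}
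Let $W$ be an irreducible real representation of $G$. There are $a_0\geq0$, with $\tau=(-1)^{a_0}$ on $W$, and an invariant tensor $j\in M^{\otimes a_0}\otimes W^*\otimes W^*$, such that $j(p^{\otimes a_0};v,v)>0$ for all $v\neq0$ and all future timelike $p$.
\end{lemma}

\subsection*{Encoding tensors}
Put $A=\GL(M)\times\GL(V_b)\times\GL(V_f)$ and
$$T^{a,n,m}=M^{\otimes a}\otimes(V_b^*)^{\otimes(n-m)}\otimes(V_f^*)^{\otimes m}.$$
Consider a polynomial $F$ in the jets of $(V_b\oplus V_f)$-valued fields, whose monomials have $n$ factors, $m$ of them fermionic. Its \emph{symbol} $\hat F(\mathbf p;\mathbf v)$ is the value of the associated $n$-linear form on the jets of the fields $e^{p_i(x)}v_i$. The symbols are exactly the functions that are polynomial in the $p_i\in M^*$, linear in each $v_i$, symmetric in the bosonic pairs $(p_i,v_i)$, and antisymmetric in the fermionic pairs.

\begin{lemma}\label{lem:encode}
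Let $n\geq d+2$. For all sufficiently large $q$ there is a linear map $t\mapsto F_t$, from $T^{a,n,m}$ to such polynomials with real coefficients, with the following properties.
\begin{enumerate}
\item Each monomial of $F_t$ has $a+dq$ derivatives, more than $k$ on each factor.
\item $gF_t=(\det_Mg)^qF_{gt}$ for all $g\in A$.
\item For any $\mathbf v$, if $\hat F_t(\mathbf p;\mathbf v)=0$ whenever $\sum p_i=0$, then $t(\,\cdot\,;\mathbf v)=0$.
\end{enumerate}
These properties persist for complex $t$ and $g$.
\end{lemma}

If $t$ depends on $z\in\Omega$, we write $F_t$ for the formula that agrees over $z$ with $F_{t_z}$.

\begin{lemma}\label{lem:symbol}
Let $n$ and $q$ be even, $m\in\{0,n\}$, and $a+dq>nl$. Let $t\colon\Omega\to T^{a,n,m}$ be smooth, and let $\theta$ be a point transformation. Suppose that $F_t\sim\pm\theta F_t+R$ near $z\in\Omega$, where $R$ is smooth and of order at most $l$. Let $v$ be tangent to $N$ at the base point of $z$ if $m=0$, and let $v\in V_f$ if $m=n$. Then there is a real vector $v'$ such that, for all $p\in M^*$,
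$$t_z(p^{\otimes a};v,\dots,v)=\pm\,t_{\theta^{-1}z}\bigl((p\circ r)^{\otimes a};v',\dots,v'\bigr).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Choose an irreducible summand $W$ of $V_b$ or $V_f$, with the wrong statistics if spin-statistics fails. Let $\pi$ be an equivariant projection onto $W$. Pull back the tensor $j$ of Lemma \ref{lem:density} by $\pi$. Put $f=0$ if $W\subset V_b$, and $f=1$ if $W\subset V_f$. Then $a_0+f$ is odd exactly when $W$ has the wrong statistics.

Choose an odd $e$ with $2e\geq d+2$, and set
$$t_z=\begin{cases}j^{\otimes e}&\text{if spin-statistics fails,}\\ u(z)\otimes j^{\otimes e}&\text{otherwise.}\end{cases}$$
This is an $H$-equivariant map into $T^{a,n,m}$, where $n=2e$, $m=2ef$, and $a=ea_0$ or $ea_0+1$ respectively. In both cases
\begin{equation}\label{odd}
a+m/2\ \text{ is odd.}
\end{equation}
For future timelike $p$ we have $t_z(p^{\otimes a};v,\dots,v)\geq0$, strictly if $\pi v\neq0$.

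Take $q$ large and even, and put $L_1=i^{m/2}F_t$. This is fixed by $H$ and by $\dagger$. Suppose that $\theta C$ is a time-reversing symmetry of $L_0+\kappa L_1$ over an open set $\Omega'$. Then
$$F_t\sim(-1)^{m/2}\theta F_t+R$$
over $\Omega'$, with $R$ of order at most $l$.

We can choose $z\in\Omega'$ and $v$ as in Lemma \ref{lem:symbol}, with $\pi v\neq0$. This is clear if $f=1$. If $f=0$ and there were no such choice, $\pi$ would be constant on an open subset of $N$, hence on $N$, with an invariant value. Since $N$ spans $V_b$, this forces $W$ to be trivial. That is impossible if $W$ has the wrong statistics. If spin-statistics holds, we avoid it by choosing $W\subset V_f$ when $V_f\neq0$, and otherwise choosing a summand of $V_b$ whose projection is non-constant on $N$.

Now apply Lemma \ref{lem:symbol} with $p$ future timelike. The left-hand side is positive. Since $-p\circ r$ is future timelike, the right-hand side is $(-1)^{m/2+a}$ times a non-negative number. This contradicts \eqref{odd}.
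\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and its Corollary]
If (c) holds, then (a) and the final assertion follow from Theorem \ref{thm:suff}, and (b) from Lemma \ref{lem:noarrow}. If (c) fails, then either spin-statistics fails or Lemma \ref{lem:arrows} gives an analytic arrow of time. So (b) fails, and (a) fails by Theorem \ref{thm:nec}.

In the Corollary the action is non-proper, because it fixes $0$. If $H$ fixes no non-zero causal vector, it contains a loxodromic element by Lemma \ref{lem:arrows}. This gives sufficiency. Necessity is the polynomial case of Theorem \ref{thm:nec}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:nec} does not use that $N$ is closed. Theorem \ref{thm:suff} does need this. On the future light cone without its apex, the action is non-proper, and yet the inclusion in $M$ is an arrow of time.
\end{rem}

\subsection*{How much regularity is needed?}
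Denjoy--Carleman classes, which lie between the analytic and the smooth functions, are recalled in \ref{A:DC}.

\begin{prop}
Replace analytic formulae by formulae in a Denjoy--Carleman class. If the class is quasi-analytic, Theorems \ref{thm:main} and \ref{thm:suff} remain true. Otherwise Theorem \ref{thm:suff} fails, already for one real scalar field with $H=G$ and $\Omega=J^1\R$.
\end{prop}

\begin{proof}
The proofs of Lemma \ref{lem:key} and Theorem \ref{thm:suff} use only two properties of the class. It is an algebra stable under differentiation and analytic substitution. And on a connected domain its members are determined by their Taylor series at a point. Both hold in a quasi-analytic class. The counterexamples of Theorem \ref{thm:nec} belong to every class.

Any other class contains a non-zero $\chi\geq0$ with compact support in $(0,\infty)$. Let $y$ be the gradient vector of the scalar field. Put $u=\chi(\eta(y,y))\,y$ if $y$ is future timelike, and $u=0$ otherwise. This map is equivariant, lies in the class, and takes values in the closed future cone. The proof of Theorem \ref{thm:nec} gives a Hermitian invariant Lagrangian with no time-reversing symmetry near any point where $u\neq0$.
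\end{proof}

\section{Arbitrary Spacetimes, Arbitrary Groups}\label{groups}

Now let $M$ be any real vector space of dimension $d\geq1$. We consider polynomial Lagrangians with linear target, and symmetries $\theta C$ with $\theta\in A$. The proof of Lemma \ref{lem:encode} uses no metric and applies here.

Let $A_\C$ be the group of complex points of $A$, and let $\iota=(1,1,i)\in A_\C$, so that $\iota^2$ is fermion parity. Let $\Gamma\subset A$ be any subgroup that contains $\iota^2$ and has determinant one on $M$. We assume that $\Gamma$ fixes a non-zero tensor in some $T^{a,n,m}$ with $n>0$. (Otherwise, as the next proof shows, every invariant Lagrangian is equivalent to zero.) Let $\hat\Gamma\subset A_\C$ be the common stabiliser of all $\Gamma$-invariant tensors in all the spaces $T^{a,n,m}$.

\begin{thm}[Exact Criterion for General Groups]\label{thm:groups}
If $\theta\in A\cap\iota\hat\Gamma$, then $\theta CL\sim L$ for every Hermitian $\Gamma$-invariant polynomial Lagrangian $L$. There is one such $L$ for which no other $\theta\in A$ has this property.

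Consequently, all these Lagrangians have a symmetry $\theta C$ covering a given $r\in\GL(M)$ if and only if $r$ lifts to an element $g\in\hat\Gamma$ with $\bar g=\iota^2g$.
\end{thm}

\begin{proof}
On Lagrangians $S=\iota^{-1}$. So for Hermitian $L$ we have $CL\sim\iota^{-1}L$, and $\theta CL\sim L$ is equivalent to $gL\sim L$, where $g=\iota^{-1}\theta$. Polarisation identifies the homogeneous parts of $\EE(L)$, equivariantly, with tensors in the complexified spaces $T^{a,n,m}$, $n>0$. If $\Gamma$ fixes them, so does $\hat\Gamma$. This proves the first assertion.

By the Hilbert basis theorem, $\hat\Gamma$ is the stabiliser of finitely many non-zero invariant tensors $t_1,\dots,t_e$. Taking a tensor power, we also find an invariant $s\neq0$ with $n\geq d+2$. Apply Lemma \ref{lem:encode} to
$$s,\quad s,\quad s\otimes t_1,\quad\dots,\quad s\otimes t_e.$$
Use consecutive exponents $q,q+1$ for the first two, and choose the others so that all the numbers of derivatives are different. Each fermionic degree $m$ is even, since $\iota^2\in\Gamma$. Multiply each formula by its $i^{m/2}$, and let $L$ be the sum. It is Hermitian and $\Gamma$-invariant.

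If $gL\sim L$, the same holds for each summand, by counting derivatives. A polynomial with vanishing Euler--Lagrange expressions has symbol zero on $\sum p_i=0$, because integration by parts replaces one $p_i$ by minus the sum of the others. Lemma \ref{lem:encode} therefore gives $(\det_Mg)^qgs=s=(\det_Mg)^{q+1}gs$. Hence $\det_Mg=1$ and $gs=s$. The remaining summands give $gt_i=t_i$, so $g\in\hat\Gamma$.

Finally, $\iota g$ is real exactly when $\bar g=\iota^2g$.
\end{proof}

\subsection*{Semisimple groups}
Suppose that $\Gamma$ is the image of a connected semisimple Lie group, in which an element $\tau$ acts as $\iota^2$. By \ref{A:tensors}, $\hat\Gamma$ is the image of its complexification. The criterion then reads $\bar g=g\tau$. This is condition (PT-5) of Greaves and Thomas, or (PT-3) if there are no fermions. Read in the representation at hand, these conditions are thus necessary as well as sufficient.

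\subsection*{Dimension two}
Let $M$ be two-dimensional Minkowski space, and let $\Gamma$ be generated by $\iota^2$ and the boosts. Suppose that $X$ is diagonalisable on $V_b\oplus V_f\neq0$, with rational weights. By \ref{A:tensors}, $\hat\Gamma$ is generated by $\iota^2$ and the $e^{\zeta X}$, $\zeta\in\C$. Such an element is real and time-reversing on $M$ exactly when $\operatorname{Im}\zeta=\pi n$ with $n$ odd. The criterion asks that $nw\in\Z$ for the bosonic weights $w$, and $nw\in\frac12+\Z$ for the fermionic ones.

So there is a CPT theorem exactly when, in lowest terms, all bosonic weights have odd denominators and all fermionic weights have denominators congruent to $2$ modulo $4$. The counterexample of Greaves and Thomas has a boson of weight $\frac14$.

\section{Conclusions}

For analytic Lagrangians with a closed target and a connected Lorentz-invariant domain, invariance and Hermiticity guarantee a time-reversing symmetry exactly when
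\begin{enumerate}
\item the spin-statistics connection holds; and
\item no nowhere-vanishing causal vector can be built covariantly from the fields.
\end{enumerate}
The second condition replaces both polynomiality and full Lorentz invariance.

Necessity concerns the class of all invariant Lagrangians: a particular one may be symmetric even when the conditions fail. Our converse excludes all point transformations. It does not address transformations that are non-local or involve derivatives of the fields.

\appendix

\section{Mathematical Background}\label{background}

\subsection{The Lorentz group}\label{A:lorentz}
Finite-dimensional representations of $G$ are completely reducible and extend to $\Spin(d,\C)$, where $\exp(2\pi iX)=\tau$. Every irreducible representation of $\Spin(d,\C)$ occurs in a tensor power of any faithful self-dual one. For each boost generator there is a compact subgroup $K$ with $G=\bigcup_{0<s\leq1}Kb_sK$ (the Cartan decomposition).

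If $hv=\mu v$ in $M\otimes\C$ with $|\mu|\neq1$, then $\eta(v,v)=\eta(v,\bar v)=0$. So $v$ is a multiple of a real null vector, and $\mu>0$. As $\mu^{-1}$ is also an eigenvalue, $h$ is a boost on a Lorentzian plane and a rotation on its complement. This gives \eqref{lox}.

\subsection{Proper actions}\label{A:proper}
Let a connected semisimple Lie group that injects into its complexification act properly and analytically on a real-analytic manifold. Then there is an equivariant real-analytic map from the manifold to the quotient of the group by a maximal compact subgroup. This is the analytic form of Abels' theorem; see \citet{HHK}, and \citet[\S8 of the arXiv version]{HS}.

\subsection{Denjoy--Carleman classes}\label{A:DC}
Let $(m_n)$ be an increasing, logarithmically convex sequence, with $m_0=1$ and $\sup_{n\geq1}(m_{n+1}/m_n)^{1/n}<\infty$. Its class consists of the smooth functions with local bounds $|\partial^\gamma f|\leq R^{|\gamma|+1}|\gamma|!\,m_{|\gamma|}$. It is an algebra containing the analytic functions, stable under differentiation and composition. By the Denjoy--Carleman theorem, either its members are determined on connected domains by their Taylor series at a point (it is \emph{quasi-analytic}), or it contains bump functions. See \citet[\S1]{Thilliez}.

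\subsection{Invariant tensors}\label{A:tensors}
A reductive algebraic subgroup of $\GL(Y)$, for a complex vector space $Y$, is the common stabiliser of its invariants in the spaces $Y^{\otimes i}\otimes(Y^*)^{\otimes j}$ \citep[Proposition 3.1]{Deligne}.

Take $Y=(M\oplus V_b^*\oplus V_f^*)\otimes\C$. Suppose that $\Gamma$ fixes a non-zero tensor $\omega\otimes y$, where $\omega\in\Lambda^{\dim Y}Y$ and $y$ lies in a tensor power of $Y$. Then $Y^*\cong\Lambda^{\dim Y-1}Y\otimes\C y$ as a representation of $\hat\Gamma$, so the dual factors are not needed. Hence $\hat\Gamma$ is the Zariski closure of $\Gamma$, provided that closure is reductive. For a semisimple group we take $y=1$. For boosts with rational weights we take a suitable product of copies of $\omega$ and of a null vector.

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma \ref{lem:arrows}}
The second assertion is \ref{A:proper}, since $G/K$ is the hyperboloid of future unit vectors. The first is a familiar fact of hyperbolic geometry, and we include a proof.

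If $H$ has compact closure, average a future timelike vector. Otherwise the Cartan decomposition gives $h_n\in H$ and $s_n\to0$ such that $s_nh_n$ converges on $M$ to a map $P\colon x\mapsto\eta(x,e')e$, with $e,e'$ future null vectors. With no loxodromic elements, $|\tr(gh_n)|\leq d$ for all $g\in H$. Hence
$$0=\tr(gP)=\eta(ge,e').$$
Orthogonal null vectors are parallel. So every $ge$, including $e$ itself, is a positive multiple of $e'$. Thus $e$ is an eigenvector of $g$ with positive eigenvalue, which must be $1$.

\subsection{Proof of Lemma \ref{lem:bridge}}
We write $(y_-,y_0,y_+)$ for the parts of a vector of negative, zero and positive weight.

\emph{Step 1.} Apply the Cartan decomposition to the $g_n$ in the definition of non-properness, and pass to a subsequence along which the compact factors converge. We obtain $s_n\to0$ and
$$y^n\to y\in\Omega,\qquad b_{s_n}y^n\to y'\in\Omega.$$
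Comparing weights in $J^kV_b$ gives $y_-=0$, $y'_+=0$ and $y_0=y'_0$. So $b_sy$ and $b_s^{-1}y'$ both tend to $y_0$ as $s\to0^+$. Since $N$ is closed, the base point $\phi_0$ of $y_0$ lies in $N$. It is fixed by the boosts.

\emph{Step 2.} The tangent space $E=T_{\phi_0}N$ is $X$-invariant. Choose a linear projection $\pi\colon V_b\to E$ commuting with $X$. The map $\phi\mapsto\pi(\phi-\phi_0)$ commutes with the boosts. It restricts to an analytic chart from a neighbourhood $N'$ of $\phi_0$ in $N$ onto an open box about $0$ in $E$, with edges along eigenvectors of $X$.

If $x$ and $b_sx$ lie in the box, with $s>0$, then so does the arc of the orbit between them, because each coordinate is monotone along it. By uniqueness of integral curves, the corresponding points of $N'$ are also related by $b_s$. The same then holds for jets. We use the chart to regard $J^lN'$ as an open subset of the vector space $J^lE$.

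\emph{Step 3.} Moving $y$ and $y'$ along their orbits, we may assume that they lie over $N'$. The chart is the restriction of an equivariant affine map, so in $J^kE$ they have the forms $(0,x_0,x_+)$ and $(x_-,x_0,0)$. On each $J^lE$ define
$$\alpha_s(x_-,x_0,x_+)=(x_-,x_0,b_sx_+),\qquad\beta_s(x_-,x_0,x_+)=(b_s^{-1}x_-,x_0,x_+).$$
These maps are polynomial in $s$, as the weights are integers. At the point $x\in J^kE$ just found, $\alpha_0x=y'$ and $\beta_0x=y$. So there are $\delta>0$ and an open neighbourhood $O_k$ of $x$ that both maps send into $\Omega\cap J^kN'$ for $|s|<\delta$. Let $O_l$ be the preimage of $O_k$ in $J^lE$.

For $s\neq0$ the maps are linear automorphisms compatible with the projections between jet spaces. This gives (2). For $s>0$, identity (1) holds in the chart, and so in $J^lV_b$ by Step 2. After multiplication by a power of $s$, both sides are analytic $J^lV_b$-valued functions on $(-\delta,\delta)$. So (1) holds for $s<0$ as well.

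\subsection{Proof of Lemma \ref{lem:noarrow}}
Let $h\in H$ be as in \eqref{lox}, and suppose that $u$ is an arrow of time on $\Omega_l$. Its components $u_\pm$ along $e_\pm$ are non-negative and never both zero. Fix $x\in O_l$. For large $n$ we have $\alpha_{c^n}x=h^n\varrho^{-n}\beta_{c^n}x$, so
$$u_\pm(\alpha_{c^n}x)=c^{\pm n}\,u_\pm(\varrho^{-n}\beta_{c^n}x).$$
Let $n\to\infty$ along a subsequence with $\varrho^n\to1$. The lower signs give $u_-(\beta_0x)=0$, so that $u_+(\beta_0x)>0$. The upper signs show that $s\mapsto u_+(\alpha_sx)$ vanishes at $0$, with derivative $u_+(\beta_0x)$. It is therefore negative for small $s<0$, a contradiction.

\subsection{Proof of Lemma \ref{lem:key}}
Fix $\sigma\in(0,\delta)$. By Lemma \ref{lem:bridge}, $\theta_X\alpha_{-\sigma}=b_\sigma\beta_{-\sigma}$. So
$$\Omega'=\alpha_{-\sigma}O_k\,\cup\,b_\sigma\beta_{-\sigma}O_k$$
is open in $\Omega$, and $\theta_X$ exchanges its two parts, and likewise their preimages in $\Omega_l$.

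Choose $l$ bounding the orders of the members of $U$. The projections of $\Lambda(J^lV_f)^*\otimes\C$ onto its parts of degree $m$ and weight $w$ commute with $h$. So we may assume that all members of $U$ take values in one such part. By spin-statistics, $w\in\frac m2+\Z$. Let $0\neq F\in U$.

\emph{Step 1.} On $U$, write $h=c^\nu Qe^Z$, where $Q$ is diagonalisable with eigenvalues of modulus one, and $Z$ is nilpotent and commutes with $Q$. Fix $x\in O_l$. Since $h^n=b_{c^n}\varrho^n$, Lemma \ref{lem:bridge} gives $(h^nF)(\alpha_{c^n}x)=c^{nw}(\varrho^nF)(\beta_{c^n}x)$ for large $n$. That is,
\begin{equation}\label{discrete}
c^{n(\nu-w)}\sum_j\frac{n^j}{j!}\,(Q^nZ^jF)(\alpha_{c^n}x)-(\varrho^nF)(\beta_{c^n}x)=0.
\end{equation}

The powers of $\gamma=(Q,\varrho)$ have as closure a compact group $\Xi\subset\GL(U)\times G$, in which every tail $\{\gamma^n:n\geq n_0\}$ is dense. Expand the functions in \eqref{discrete} by Taylor's theorem in the parameter $s=c^n$ of $\alpha_s$ and $\beta_s$. The remainders are uniform over $\Xi$. For every real $R$ we obtain
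$$\sum_{\mu\leq R}\sum_jc^{n\mu}n^jf_{\mu j}(\gamma^n)=o(c^{nR}),$$
where the sums are finite and the $f_{\mu j}$ are continuous on $\Xi$.

All the $f_{\mu j}$ vanish. Otherwise take a non-zero one with $\mu$ least and then $j$ greatest, and divide by $c^{n\mu}n^j$. This gives $f_{\mu j}(\gamma^n)\to0$, so $f_{\mu j}=0$ by the density of the tails.

\emph{Step 2.} Evaluating the $f_{\mu0}$ at the identity of $\Xi$ shows that
\begin{equation}\label{continuous}
s^{\nu-w}F(\alpha_sx)=F(\beta_sx)
\end{equation}
as formal series in $s$. If $\nu-w\notin\Z$, the two sides have no exponent in common, so both vanish. Then $F$ vanishes on the open set $\alpha_\sigma O_l$, by analyticity, and hence on $\Omega_l$. This is excluded. So $\nu-w\in\Z$, and $\nu\in\frac m2+\Z$. By analyticity in $s$, \eqref{continuous} holds for all $0<|s|<\delta$.

\emph{Step 3.} With $s=\sigma$, \eqref{continuous} says that $F(b_\sigma^{-1}z)=\sigma^{\nu-w}F(z)$ for $z$ in an open set, and hence for all $z\in\Omega_l$. Now take $z=\alpha_{-\sigma}x$. Apply this identity at $\theta_Xz$, and then \eqref{continuous} with $s=-\sigma$:
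$$\sigma^{\nu-w}F(\theta_Xz)=F(\beta_{-\sigma}x)=(-\sigma)^{\nu-w}F(z).$$
So $F(\theta_Xz)=(-1)^{\nu-w}F(z)$. As $\theta_X$ is an involution, this holds over both parts of $\Omega'$.

On the values of $F$, $\theta_X$ acts as $i^{-m}e^{i\pi w}$, and $S$ acts as $i^{m-m^2}$. Therefore
$$S\theta_XF=i^{-m^2}e^{i\pi\nu}F.$$
If $m$ is even, the factor is $(-1)^\nu$. If $m$ is odd, it is $-ie^{i\pi\nu}=(-1)^{\nu-1/2}$. In both cases it is $(-1)^{\lfloor\nu\rfloor}$.

\subsection{Proof of Lemma \ref{lem:density}}
Let $\Delta$ be the Dirac representation, regarded as real. The current $\operatorname{Re}(\bar\psi\gamma^\mu\psi')\,p_\mu$ is invariant, and symmetric in $\psi,\psi'\in\Delta$. It is positive definite for $p=dt$, and so for all future timelike $p$. The complexification of $\Delta$ is a faithful self-dual representation of $\Spin(d,\C)$. By \ref{A:lorentz}, for some $a_0$ there is a non-zero equivariant map from $W$ to the complexification of $\Delta^{\otimes a_0}$. Its real or imaginary part embeds $W$ in $\Delta^{\otimes a_0}$, on which $\tau=(-1)^{a_0}$. Restrict the $a_0$-th tensor power of the current to $W$. A tensor power of a positive definite form is positive definite.

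\subsection{Proof of Lemma \ref{lem:encode}}
Consider tuples $\mathbf p=(p_1,\dots,p_n)$ that span $M^*$ and sum to zero. The image of $\mathbf p\colon M\to\R^n$ is a $d$-dimensional subspace of the hyperplane $\Sigma=\{\sum y_i=0\}$. Its Pl\"ucker coordinates are the $d\times d$ minors of $\mathbf p$.

Since $n\geq3$, no non-trivial permutation acts on $\Sigma$ as a scalar. Since $0<d<\dim\Sigma$, each therefore fixes only a proper algebraic subset of the Grassmannian. So we can choose tuples $\mathbf p^{1},\dots,\mathbf p^{d^a}$, with no vanishing minors, all of whose permutations give distinct points of the Grassmannian.

Let $f_0$ be the product of all the minors. By interpolation at finitely many distinct points of projective space, for large $q$ there are real forms of degree $q$ in the minors, divisible by $f_0^{k+1}$, that take any prescribed values at the permuted tuples. Using such forms as coefficients, choose
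$$Q(\mathbf p)=\sum f_{i_1\cdots i_a}(\mathbf p)\;p_{i_1}\otimes\cdots\otimes p_{i_a}$$
so that the $Q(\mathbf p^j)$ form a basis of $(M^*)^{\otimes a}$, while $Q(\sigma\mathbf p^j)=0$ for every permutation $\sigma\neq1$. Define $F_t$ by
$$\hat F_t(\mathbf p;\mathbf v)=\sum_{\sigma\in S_{n-m}\times S_m}\pm\,t\bigl(Q(\sigma\mathbf p);\sigma\mathbf v\bigr),$$
with the sign of the fermionic permutation.

Property (1) holds because $Q$ has degree $a+dq$, and $f_0$ is homogeneous of positive degree in each $p_i$. Property (2) holds because each minor transforms by the determinant. Property (3) follows from $\hat F_t(\mathbf p^j;\mathbf v)=t(Q(\mathbf p^j);\mathbf v)$.

\subsection{Proof of Lemma \ref{lem:symbol}}
Work in a chart of $N$. Choose a bosonic field with $k$-jet $z$ at the origin, and set $\psi=0$. Let $\delta^nF(\xi_1,\dots,\xi_n)$ be the $n$-th variation of $F$ at this configuration, in bosonic directions if $m=0$ and in fermionic directions if $m=n$. Extend it complex-multilinearly. If $F\sim0$ near $z$, then $\int\delta^nF=0$ for all $\xi_i$ supported near the origin. Take
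$$\xi_j(x)=\chi(x)\,e^{i\lambda p_j(x)}\,v,\qquad\textstyle\sum_jp_j=0,$$
where $\chi\geq0$ is a bump function and $v$ is constant in the chart. The exponentials cancel, so the integral is a polynomial in $\lambda$. For $F=R$ its degree is at most $nl$, which is less than $D=a+dq$.

Each term of $F_t$ or of $\theta F_t$ is a coefficient of order at most $k$, times $n$ factors. Each factor is a derivative, of order greater than $k$, of a smooth function of the undifferentiated fields. These orders sum to $D$. A factor that is varied, however often, contributes a degree in $\lambda$ no greater than its order. If $e$ factors are not varied, then at most $e$ variations fall on the coefficient, and the total degree is at most $D-e(k+1)+ek=D-e$.

So $\lambda^D$ arises only when each factor is varied once and all its derivatives fall on the exponential. Taking this coefficient, and concentrating $\chi$ at the origin, we find
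$$\hat F_{t_z}(\mathbf p;v,\dots,v)=\pm\hat F_{t_{\theta^{-1}z}}(\mathbf p\circ r;v',\dots,v')\qquad\text{whenever }\textstyle\sum p_j=0.$$
Here $v'$ is the image of $v$ under the derivative of $\varphi^{-1}$, or under $B^{-1}$.

Choose $g\in A$ that acts as $r$ on $M$ and has $gv'=v$. Since $q$ is even, Lemma \ref{lem:encode}(2) shows that the right-hand side is $\pm\hat F_{t'}(\mathbf p;v,\dots,v)$, where $t'=g\,t_{\theta^{-1}z}$. Now apply Lemma \ref{lem:encode}(3) to $t_z\mp t'$.

\end{document}
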